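\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cK}{\mathcal K}
\newcommand{\bX}{\mathbf X}
\newcommand{\bW}{\mathbf W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Strong completeness of gradient systems\\ with polynomial and semialgebraic potentials}
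\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the equation $\mathrm dx_t=-\nabla V(x_t)\dd t+\mathrm dW_t$ with a polynomial potential, we prove that completeness, strong completeness, and completeness of the noiseless gradient flow are equivalent. All three hold exactly when $V\ge -C(1+|x|^2)$, however fast the derivatives of $V$ grow. The result extends to singular semialgebraic potentials and to gradient Brownian systems on semialgebraic manifolds, with no bound on the curvature. It follows from a pathwise estimate for rough differential equations, which also gives a random attractor whenever $V$ is confining. Counterexamples show that the algebraic hypothesis cannot be dropped and that the H\"older exponent $\frac12$ of the noise cannot be lowered.
\end{abstract}

\tableofcontents

\section{Introduction}

A stochastic differential equation (SDE) is \emph{complete} if the solution from each fixed initial point is almost surely global. It is \emph{strongly complete} if the solutions have a global version that is jointly continuous in time and the initial point. The second property is the one needed to regard the equation as a random dynamical system. It is strictly stronger than the first, even for bounded smooth coefficients \cite{LiSch11} and for polynomial drifts with additive noise \cite{LeSch17,CES26}.

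The general criteria for strong completeness, from Li's theorem \cite{Li94} to the rough path approach of Li and Ying \cite{LY25}, restrict the growth of the coefficients or of their derivatives. For general vector fields some such restriction is necessary. These criteria leave open a basic case, the overdamped Langevin equation
\begin{equation}\label{eq:langevin}
 \mathrm dx_t=-\nabla V(x_t)\dd t+\mathrm dW_t ,\qquad V \text{ a polynomial on }\R^d .
\end{equation}
Consider for instance the confining potential
\begin{equation}\label{eq:example}
 V(x,y)=x^4(x^{2k}y^2-1)^2+x^2+y^2 .
\end{equation}
Along the ridge $y=0$, both $V$ and $|\nabla V|$ are $O(x^4)$, while nearby solutions separate at a rate of order $x^{2k+4}$. A typical solution leaves the ridge at once. An exceptional one can stay on it and draw energy from the noise.

In this article we show that such exceptional solutions never cause explosion. For gradient systems, the growth conditions can be replaced by the assumption that the data are algebraic. We treat multiplicative noise at the same time, by working with the gradient Brownian system
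\begin{equation}\label{eq:sde}
 \mathrm dx_t=-\nabla V(x_t)\dd t+\Pi(x_t)\circ \mathrm dW_t
\end{equation}
on a submanifold $M\subseteq\R^d$. Here $W$ is a Brownian motion in $\R^d$, $\Pi(x)$ is the orthogonal projection onto $T_xM$, and $\nabla$ is the gradient on $M$. The generator is $\frac12\Delta_M-\nabla V\cdot\nabla$. When $M$ is open, the noise is additive. A solution \emph{explodes} if it leaves every compact subset of $M$ in finite time.

\subsection{Main Results}

A set is semialgebraic if it is a finite Boolean combination of polynomial inequalities, and a map is semialgebraic if its graph is.

\begin{assumption}\label{as}
$M\subseteq\R^d$ is a semialgebraic $C^4$ submanifold without boundary, $V:M\to\R$ is semialgebraic and $C^4$, and for every $R>0$ the set
\[
 \cK_R=\{x\in M:\ |x|\le R,\ V(x)\le R^2\}
\]
is compact.
\end{assumption}

The last condition says that $V\to+\infty$ at the points of $\overline M\setminus M$. It is void if $M$ is closed.

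\begin{maintheorem}\label{thm:A}
Under Assumption~\ref{as}, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that $V(x)\ge -C(1+|x|^2)$ on $M$.
\item[(ii)] Every solution of $\dot x=-\nabla V(x)$ exists for all positive times.
\item[(iii)] The SDE \eqref{eq:sde} is complete.
\item[(iv)] The SDE \eqref{eq:sde} is strongly complete.
\end{enumerate}
\end{maintheorem}

\begin{example}
Theorem~\ref{thm:A} covers the following cases.
\begin{itemize}
\item Equation \eqref{eq:langevin} is strongly complete for every polynomial that is bounded below.
\item Consider finitely many Brownian particles with Lennard-Jones interaction, or with repulsive interaction $r^{-p}$ for a rational $p>0$, in a polynomial external potential that is bounded below. Almost surely, no collision and no explosion occurs from any configuration of distinct points.
\item On every nonsingular real algebraic variety in $\R^d$, the gradient Brownian system with $V=0$ has a global flow. This includes the surfaces $x^{2k}(y^2+z^2)=1$, whose second fundamental form grows like $|x|^k$.
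\end{itemize}
\end{example}

Theorem~\ref{thm:A} follows from a deterministic statement about the rough differential equation (RDE)
\begin{equation}\label{eq:rde}
 \mathrm dx_t=-\nabla V(x_t)\dd t+\Pi(x_t)\dd\bX_t .
\end{equation}
We write $\bX\in\mathcal C^{1/2-}$ if $\bX$ is a weakly geometric rough path over $\R^d$ that is $\alpha$-H\"older on compact intervals for every $\alpha\in(\frac13,\frac12)$.

\begin{maintheorem}\label{thm:B}
Let Assumption~\ref{as} hold and let $\bX\in\mathcal C^{1/2-}$.
\begin{enumerate}
\item[(a)] For all $T,\eps>0$ and all sufficiently large $R$, every solution of \eqref{eq:rde} that stays in $\cK_R$ during $[s,t]\subseteq[0,T]$ satisfies $V(x_t)\le V(x_s)+R^\eps$.
\item[(b)] All solutions of \eqref{eq:rde} are global if and only if $V\ge -C(1+|x|^2)$ for some $C$.
\end{enumerate}
\end{maintheorem}

Thus explosion does not depend on the driver. In particular, Theorem~\ref{thm:A} also holds for fractional Brownian motion with Hurst index $H\ge\frac12$. Part (a) says that the potential is almost a Lyapunov function along every solution, including those whose initial point anticipates the noise. This also controls the flow over long times.

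\begin{maintheorem}\label{thm:C}
Let Assumption~\ref{as} hold and suppose that the sublevel sets of $V$ are compact. Then the random dynamical system generated by \eqref{eq:sde} has a random compact invariant set that attracts every compact subset of $M$, almost surely and in the pullback sense.
\end{maintheorem}

The implication from (ii) to (iv) rests on three hypotheses, and each of them is needed.
\begin{itemize}
\item \emph{Gradient structure.} The polynomial drift $-x+|x|^6Jx$ on $\R^2$, where $J$ is the rotation by $\pi/2$, is not strongly complete under additive Brownian noise \cite[Theorem C]{CES26}.
\item \emph{Regularity of the noise.} For every $\alpha<\frac12$ there are a potential of the form \eqref{eq:example} and an $\alpha$-H\"older additive forcing for which a solution explodes (Proposition~\ref{prop:rough}).
\item \emph{Algebraicity.} There is a smooth confining potential on $\R^6$ whose Langevin equation is complete but not strongly complete (Proposition~\ref{prop:smooth}).
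\end{itemize}

\subsection{Organization}
\begin{itemize}
\item Section~\ref{sec:background} discusses earlier work and states the tools that we use.
\item Section~\ref{sec:fields} constructs Lipschitz vector fields adapted to $V$, with constants that depend only on its algebraic complexity.
\item Section~\ref{sec:ode} contains the central estimate. We test the equation against these fields and show that a solution can gain only a polylogarithmic amount of potential energy.
\item Section~\ref{sec:rde} passes to rough drivers, proves Theorems~\ref{thm:A}--\ref{thm:C}, and gives the counterexamples.
\item Appendix~\ref{sec:app} proves two elementary lemmas on semialgebraic functions.
\end{itemize}

\subsection{Notations}

We write $|\cdot|$ for the Euclidean norm, and $|J|$ for the length of an interval. For a path $z$ and $J=[s,t]$, set
\[
 z_J=z_{s,t}=z_t-z_s,\qquad \|z\|_J=\sup_{s\le u<v\le t}\frac{|z_{u,v}|}{|v-u|^{1/2}} .
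\]
The oscillation of $u\mapsto V(x_u)$ on $J$ is $\osc_JV(x)$. For a rough path $\bX=(X,\mathbb X)$ we use the homogeneous norm
\[
 \|\bX\|_{\alpha;J}=\sup_{u<v\text{ in }J}\frac{|X_{u,v}|+|\mathbb X_{u,v}|^{1/2}}{|v-u|^\alpha}.
\]
Vector fields on a submanifold are always tangent to it. Their Lipschitz constant $\Lip$ refers to the ambient Euclidean distance. The constants $C$ and $c$ may change from line to line.

\section{Background}\label{sec:background}

\subsection{Strong completeness}

Elworthy \cite{Elw78} found the first complete SDE that is not strongly complete. Li \cite{Li94} gave a general criterion in terms of moments of the derivative flow. For gradient Brownian systems it yields a global flow when the second fundamental form grows at most like the square root of the logarithm of the distance \cite[Corollaries 8.3 and 8.4]{Li94}. The criteria of Scheutzow and Schulze \cite{SS17} and of Cox, Hutzenthaler and Jentzen \cite{CHJ24} are based on exponential moments. For \eqref{eq:langevin}, they require the negative part of the Hessian of $V$ to be dominated by a Lyapunov function.

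Li and Ying \cite{LY25} argue path by path. For additive Brownian noise and a drift of linear radial growth, they allow the orthogonal component of the drift to grow like $|x|^{5/2-\eps}$. For RDEs they allow slow polynomial growth of the noise coefficient and its derivatives, and Ying \cite{Yin26} extends this to branched rough paths. Chemnitz, Engel and Scheutzow \cite{CES26} determine the exact threshold for planar shear drifts. Noise can also act in the opposite direction: it can make an exploding equation complete but not strongly complete \cite{LeSch17}, or even strongly complete \cite{LMS22}. By Theorem~\ref{thm:A}, none of these effects occurs for semialgebraic gradient systems.

We follow the pathwise viewpoint of \cite{LY25}. As in that paper, we close an a priori estimate by using the continuity of a H\"older norm in its interval.

We use the standard local theory of RDEs \cite{FV10,FH20}. Under Assumption~\ref{as}, equation \eqref{eq:rde} has unique maximal solutions in $M$. They depend continuously on the initial time and point, and they are global unless they explode. For the Stratonovich lift $\bW\in\mathcal C^{1/2-}$ of Brownian motion, they form a version of the solutions of \eqref{eq:sde}.

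\subsection{Semialgebraic sets and Lipschitz selections}

A semialgebraic set has \emph{complexity at most $D$} if the ambient dimension, and the number and degrees of the polynomials in some description of it, are at most $D$. The coefficients of the polynomials play no role. We use the following facts \cite{BCR98,vdD98}.
\begin{itemize}
\item A set defined by a fixed first-order formula, from real parameters and sets of bounded complexity, is semialgebraic of bounded complexity. The projection of such a set has a semialgebraic section of bounded complexity.
\item A subset of $\R$ of bounded complexity is a union of boundedly many points and intervals.
\item A semialgebraic function satisfies a nontrivial polynomial equation, and is $C^1$ off the zero set of a nonzero polynomial. The degrees are bounded in terms of the complexity.
\item A semialgebraic function of $r\in\R_+$ is eventually zero or is asymptotic to $cr^p$ as $r\to\infty$, with $c\neq0$ and $p$ rational.
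\end{itemize}

The next two lemmas are of a standard type. They are proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:markov}
For each $D$ there is $C$ with the following property. If $g_1,\dots,g_D$ are semialgebraic functions of complexity at most $D$ on a bounded interval $J$ of positive length, then there is $t\in J$ at which all of them are differentiable and $|g_i'(t)|\le C|g_i(t)|/|J|$.
\end{lemma}

A \emph{sector} is a set $\{(\rho,h):\rho>\rho_0,\ \rho^{l_1}<h<\rho^{l_2}\}$, where $\rho_0>1$ and $0<l_1<l_2$ are rational.

\begin{lemma}\label{lem:sector}
Let $g$ be a semialgebraic function on a sector. There is a smaller sector on which $g$ is $C^1$, vanishes either identically or nowhere, and satisfies $|\partial_hg|\le C|g|/h$. If $|g|\le\rho$, we can also arrange that $|\partial_hg|\le C\rho^{1-c}/h$ for some $c>0$.
\end{lemma}

Our main external tool is the finiteness principle of Fefferman and Shvartsman. A \emph{selection} of a set-valued map $F$ is a map $\xi$ with $\xi(x)\in F(x)$ for all $x$.

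\begin{theorem}[{\cite[Theorem 1.1]{FS18}}]\label{thm:FS}
For each $n$ there is $\Gamma\ge1$ with the following property. Let $F$ assign a nonempty compact convex subset of $\R^n$ to each point of a metric space, and let $\lambda>0$. If the restriction of $F$ to every set of at most $2^n$ points has a $\lambda$-Lipschitz selection, then $F$ has a $\Gamma\lambda$-Lipschitz selection.
\end{theorem}

Section~\ref{sec:fields} is modelled on the Lipschitz stratifications of Mostowski \cite{Mos85} and Parusi\'nski \cite{Par94}, which have recently been applied to subgradient sequences \cite{LaiSong25,CS26}. We need vector fields adapted to a function rather than to a set, and we obtain them directly from Theorem~\ref{thm:FS}. The use of tame geometry for unforced gradient flows goes back to {\L}ojasiewicz; see \cite{Kur98}. The choice of a generic exponent in Lemma~\ref{lem:transversal} is in the spirit of \cite{KMP00}.

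\section{Vector fields adapted to a potential}\label{sec:fields}

\subsection{Admissible fields}

In this subsection $\Omega\subseteq\R^n$ is a $C^1$ submanifold and $P:\Omega\to\R$ is a $C^1$ function. Both are semialgebraic of complexity at most $D$, and all constants depend only on $D$.

\begin{definition}
A vector field $\xi$ on $\Omega$ is \emph{admissible} if $\Lip(\xi)\le1$ and $|\xi\cdot\nabla P|\le|P|$ on $\Omega$. A point $p\in\Omega$ has \emph{rank $j$ at scale $r>0$} if there is a $j$-dimensional subspace $T\subseteq\R^n$ such that every $v\in T$ with $|v|\le r$ is the value at $p$ of an admissible field.
\end{definition}

The admissible fields form a symmetric convex set. Every point has rank $0$ at every scale, and no point has rank $n+1$. We first show that admissible fields are plentiful.

\begin{lemma}\label{lem:key}
Let $B$ be a closed ball of radius $\ell$, let $\varphi$ be a unit vector, and let $b>0$. Call $q\in B\cap\Omega$ \emph{good} if some admissible field satisfies $|\xi(q)|\le\ell$ and $\varphi\cdot\xi(q)\ge b$. Then the values $\varphi\cdot q$, at the points $q\in B\cap\Omega$ that are not good, are covered by $C$ intervals of length $Cb$.
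\end{lemma}

\begin{proof}
For $q\in B\cap\Omega$ and $x\in\Omega$ put
\[
 F_q(x)=\{v\in T_x\Omega:\ |v|\le\ell+|x-q|,\ |v\cdot\nabla P(x)|\le|P(x)|\},
\]
with the additional constraint $\varphi\cdot v\ge b$ when $x=q$. If $q$ is not good, then $F_q$ has no $1$-Lipschitz selection. By Theorem~\ref{thm:FS}, there are then points $x_1,\dots,x_{2^n}\in\Omega$ such that $F_q$ has no $\Gamma^{-1}$-Lipschitz selection on $\{q,x_1,\dots,x_{2^n}\}$. (This is also true if $F_q(q)$ is empty.)

Let $S$ be the set of $q\in B\cap\Omega$ for which such points exist. It is semialgebraic of bounded complexity, so $\varphi\cdot S$ is a union of boundedly many points and intervals. Let $J$ be one of these intervals. We show that $|J|\le Cb$.

For $t\in J$, choose $x_0(t)\in S$ with $\varphi\cdot x_0(t)=t$, together with corresponding points $x_i(t)$. We can do so semialgebraically and with bounded complexity. Apply Lemma~\ref{lem:markov} to the functions $P(x_i)$, the coordinates of the differences $x_i-x_k$, and the coordinates of $x_0$ relative to the centre of $B$. At the resulting time $t$, the vectors $v_i=(C\Gamma)^{-1}|J|\,x_i'(t)\in T_{x_i}\Omega$ satisfy
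\[
 |v_i-v_k|\le\Gamma^{-1}|x_i-x_k|,\qquad |v_0|\le\ell,\qquad |v_i\cdot\nabla P(x_i)|\le|P(x_i)|,
\]
and $\varphi\cdot v_0=|J|/(C\Gamma)$. If $|J|\ge C\Gamma b$, they form a selection of the kind that we have excluded.
\end{proof}

We will use the lemma in the following form: a set on which the rank does not increase is thin in all the remaining directions.

\begin{proposition}\label{prop:rank}
There is $C_0=C_0(D)\ge1$ with the following property. Suppose that $p$ has rank $j$ at scale $r$, with subspace $T$. Let $E\subseteq\Omega$ and $\ell,\eps,b>0$ satisfy
\[
 \diam E\le\ell\le r,\qquad \sup_{q\in E}|q-p|\le\eps r,\qquad b\ge\eps\ell .
\]
If no point of $E$ has rank $j+1$ at scale $b$, then the orthogonal projection of $E$ onto $T^\perp$ is covered by at most $C_0$ balls of radius $C_0b$.
\end{proposition}

\begin{proof}
We may assume that $j<n$. Fix a ball $B\supseteq E$ of radius $\ell$ and a unit vector $\varphi\in T^\perp$, and put $b_1=6\sqrt n\,b$. We claim that no $q\in E$ is good for $(B,\varphi,b_1)$. The proposition then follows by applying Lemma~\ref{lem:key} to each vector of an orthonormal basis of $T^\perp$.

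Suppose that $q\in E$ is good. Let $v$ be the value at $q$ of an admissible field, with $|v|\le\ell$ and $\varphi\cdot v\ge b_1$. Let $(e_i)$ be an orthonormal basis of $T$, and let $\xi_i$ be admissible with $\xi_i(p)=re_i$. The vectors $u_i=(\ell/r)\xi_i(q)$ are values at $q$ of admissible fields, and $|u_i-\ell e_i|\le\eps\ell\le b$.

For a unit vector $(\alpha,\beta)\in T\times\R$ we have
\[
 |\ell\alpha+\beta v|\ge\max\{|\beta|b_1,\ \ell(|\alpha|-|\beta|)\}\ge b_1/3 .
\]
So the matrix with columns $u_1,\dots,u_j,v$ has least singular value at least $b_1/3-\sqrt n\,b=\sqrt n\,b$. The convex hull of $\pm u_i$ and $\pm v$ therefore contains a centred $(j+1)$-dimensional disc of radius $b$. Hence $q$ has rank $j+1$ at scale $b$, contrary to the hypothesis.
\end{proof}

\subsection{Transversal fields at infinity}

The next lemma is needed only for the explosion result and for the attractor. Here $M$ and $V$ satisfy Assumption~\ref{as}.

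\begin{lemma}\label{lem:transversal}
Every open interval of positive numbers contains an $l$ for which there are $c,h_0>0$ with the following property. If $q\in M$, $h=|V(q)|\ge h_0$ and $|q|\le h^{1/l}$, then there is a vector field $\zeta$ on $M$ with
\[
 \Lip(\zeta)\le h^{-1/2},\qquad |\zeta(q)|\le h^{1/l-1-c},\qquad |\zeta\cdot\nabla V-1|\le h^{-1/2}|V-V(q)| .
\]
\end{lemma}

\begin{proof}
Start from a sector whose exponents lie in the given interval, and fix a sign $\varsigma=\pm1$. For $q\in M$ with $\varsigma V(q)=h>1$ and for $\beta>0$, put
\[
 F(x)=\{v\in T_xM:\ |v|\le\beta+|x-q|,\ |v\cdot\nabla V(x)-1|\le h^{-1/2}|V(x)-V(q)|\}.
\]
Call $(q,\beta)$ \emph{obstructed} if there are $x_1,\dots,x_{2^d}\in M$ such that $F$ has no $\Gamma^{-1}h^{-1/2}$-Lipschitz selection on $\{q,x_1,\dots,x_{2^d}\}$. This property persists when $\beta$ decreases. If $(q,\beta)$ is not obstructed, Theorem~\ref{thm:FS} gives a field as in the statement with $|\zeta(q)|\le\beta$.

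Let $\beta^*(\rho,h)$ be the supremum of those $\beta\le\rho/h$ such that $(q,\beta)$ is obstructed for some $q$ with $|q|\le\rho$ and $\varsigma V(q)=h$. Set $\beta^*=0$ if there is no such $\beta$. This function is semialgebraic. After shrinking the sector, either $\beta^*\equiv0$ or $\beta^*>0$ throughout.

In the second case, choose semialgebraic maps $x_0=q$ and $x_i$ of $(\rho,h)$ that exhibit an obstruction at $\beta^*/2$. Apply Lemma~\ref{lem:sector} to the coordinates of $q$, the coordinates of $x_i-x_k$, and the functions $V(x_i)-V(q)$. On a smaller sector, the vectors $v_i=\varsigma\,\partial_hx_i$ satisfy
\[
 |v_0|\le\frac{C\rho^{1-c}}h,\qquad |v_i-v_k|\le\frac Ch|x_i-x_k|,\qquad |v_i\cdot\nabla V(x_i)-1|\le\frac Ch|V(x_i)-V(q)| .
\]
For large $h$ they form a selection of the excluded kind, unless $\beta^*/2<C\rho^{1-c}/h$.

In both cases, $\beta^*<\rho^{1-c'}/h$ on some sector, for some $c'>0$. Shrink the sector once more to treat the other sign. Then take $l$ strictly between its exponents and put $\rho=h^{1/l}$.
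\end{proof}

\section{Gradient ODEs with forcing}\label{sec:ode}

In this section $M\subseteq\R^d$ and $V:M\to\R$ are $C^1$ and semialgebraic, of complexity at most $D$. All constants depend only on $D$. We consider Lipschitz paths $x:I\to M$ and $w:I\to\R^d$ on a compact interval such that
\begin{equation}\label{eq:ode}
 \dot x=-\nabla V(x)+\Pi(x)\dot w\qquad\text{almost everywhere.}
\end{equation}
Fix $\kappa,\Lambda>0$ and an integer $L\ge2$ with
\begin{equation}\label{eq:L}
 \|w\|_I\le\kappa,\qquad |\dot x|,|\dot w|\le\Lambda,\qquad 2\Lambda^2|I|\le2^L\kappa^2 .
\end{equation}
The size of $\nabla V$ enters the estimates only through $L$, and hence only logarithmically.

\begin{theorem}\label{thm:ode}
There are $C=C(D)$ and $N=N(d)$ such that
\begin{align}
 V(x_t)-V(x_s)&\le(CL)^N\kappa^2\qquad\text{for all }s<t\text{ in }I,\label{eq:noclimb}\\
 \|x\|_I^2&\le(C\log L)^{2d+2}\big(\osc_IV(x)+(CL)^N\kappa^2\big).\label{eq:speed}
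\end{align}
\end{theorem}

\subsection{Testing the equation against a vector field}

For $J\subseteq I$, let $Q_k(J)$ be the sum of $|x_{J'}|^2+|w_{J'}|^2$ over the $2^k$ equal subintervals $J'$ of $J$. Since $Q_k(J)\le2^{1-k}\Lambda^2|J|^2$, condition \eqref{eq:L} gives
\begin{equation}\label{eq:tail}
 \sum_{k>L}Q_k(J)\le\kappa^2|J| .
\end{equation}

\begin{lemma}\label{lem:virial}
Let $J=[s,t]\subseteq I$. Suppose that $\|x\|_J,\|w\|_J\le S$ and $\sum_{k>\Theta}Q_k(J)\le S^2|J|$ for some integer $\Theta\ge1$. Then every Lipschitz vector field $\xi$ on $M$ satisfies
\[
 \Big|\int_J(\xi\cdot\nabla V)(x_u)\dd u+\xi(x_s)\cdot(x_J-w_J)\Big|\le5\Theta S^2|J|\Lip(\xi).
\]
\end{lemma}

\begin{proof}
This is Young's dyadic argument. Put $y=x-w$. As $\xi$ is tangent to $M$, we have $\xi(x)\cdot\dot y=-(\xi\cdot\nabla V)(x)$. Let $Z_k$ be the left-point Riemann sum for $\int_J\xi(x)\cdot\mathrm dy$ on $2^k$ equal subintervals. Then $Z_0=\xi(x_s)\cdot y_J$, and the Cauchy--Schwarz inequality gives $|Z_k-Z_{k-1}|\le\frac32\Lip(\xi)Q_k(J)$. Finally, $\sum_{k\ge1}Q_k(J)\le(2\Theta+1)S^2|J|$.
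\end{proof}

\subsection{H\"older estimate in an energy band}

An unforced solution along which $V$ varies by $A$ satisfies $\|x\|_I\le\sqrt A$. The forcing costs only a logarithmic factor.

\begin{lemma}\label{lem:band}
There is $C_1\ge1$ with the following property. Suppose that $A\ge\max\{\kappa^2,\osc_IV(x)\}$, and that $\sum_{k>\Theta}Q_k(J)\le A|J|$ for all $J\subseteq I$, where $\Theta\ge1$ is an integer. Then $\|x\|_I\le(C_1\Theta)^{d+1}\sqrt A$.
\end{lemma}

\begin{proof}
We use the admissible fields of $P=V-V(x_{t_0})$ on $\Omega=M$, for some $t_0\in I$. Thus $|P|\le A$ along the path. Put $\nu=2C_0^2+10$ and $S_j=(\nu^2\Theta)^{d+1-j}\sqrt A$. We prove the following by downward induction on $j$.
\begin{itemize}
\item[$(H_j)$] If $J\subseteq I$ and some point of $x(J)$ has rank $j$ at scale $S_j|J|^{1/2}$, then $\|x\|_J\le S_j$.
\end{itemize}
Statement $(H_{d+1})$ is vacuous, and $(H_0)$ is the lemma with $C_1=\nu^2$.

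Assume $(H_{j+1})$ and put $S=\nu S_{j+1}$, so that $S_j=\nu\Theta S$. Let $p=x_u$, with $u\in J$, have rank $j$ at scale $r=S_j|J|^{1/2}$, with subspace $T$. We show that $\|x\|_J\le S$. Suppose not. Since $x$ is Lipschitz, the ratio $|x_{s,t}|/|t-s|^{1/2}$ extends continuously by $0$ to the diagonal. We can therefore shrink $J$ around $u$, keeping $r$ fixed, until $\|x\|_J=S$. We can then find $J'=[s,t]\subseteq J$ with
\[
 \ell:=|x_{J'}|=S|J'|^{1/2}>0 .
\]
Note that $\diam x(J')\le\ell\le r/(\nu\Theta)$, that $x(J)$ lies within $r/\nu$ of $p$, and that $|w_{J'}|\le\ell/\nu$. We estimate the two components of $x_{J'}$.

Let $e\in T$ be a unit vector, and let $\xi$ be $r^{-1}$ times an admissible field with value $re$ at $p$. Then $\Lip(\xi)\le1/r$, and on $x(J)$ we have $|\xi\cdot\nabla V|\le A/r$ and $|\xi-e|\le1/\nu$. By Lemma~\ref{lem:virial},
\[
 |\xi(x_s)\cdot(x_{J'}-w_{J'})|\le\frac{(A+5\Theta S^2)|J'|}r\le\frac{6\Theta\ell^2}r\le\frac{6\ell}\nu .
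\]
As $|x_{J'}-w_{J'}|\le2\ell$, it follows that $|e\cdot x_{J'}|\le9\ell/\nu$.

Since $\|x\|_{J'}=S>S_{j+1}$, statement $(H_{j+1})$ shows that no point of $x(J')$ has rank $j+1$ at scale $S_{j+1}|J'|^{1/2}=\ell/\nu$. Apply Proposition~\ref{prop:rank} with $E=x(J')$, $\eps=1/\nu$ and $b=\ell/\nu$. The projection of $x(J')$ onto $T^\perp$ is connected, so its diameter is at most $2C_0^2\ell/\nu$.

Together these give $\ell\le(9+2C_0^2)\ell/\nu<\ell$, a contradiction.
\end{proof}

From now on let $K=(C_1L)^{d+1}$. By \eqref{eq:tail} we can take $\Theta=L$ in both lemmas. For $J=[s,t]\subseteq I$ and $A\ge\max\{\kappa^2,\osc_JV(x)\}$, we obtain
\begin{gather}
 \|x\|_J\le K\sqrt A,\label{eq:holder}\\
 \int_J(\xi\cdot\nabla V)(x_u)\dd u\le-\xi(x_s)\cdot(x_J-w_J)+5LK^2A|J|\Lip(\xi).\label{eq:virial}
\end{gather}

\subsection{Solutions cannot climb}

So far the sign of the drift has played no role. It enters in the next lemma.

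A \emph{climb} is an interval $J=[s,t]\subseteq I$ on which $V(x_s)\le V(x_u)\le V(x_t)$, and whose \emph{height} $a=V(x_t)-V(x_s)$ is positive. Its \emph{slope} is $\sqrt{a/|J|}$. Any interval $[s,t]$ with $V(x_t)>V(x_s)$ contains a climb between these two levels. By using successive hitting times, we see that a climb of height $a$ contains $n$ non-overlapping climbs of height $a/n$, which cross consecutive ranges of levels in order.

\begin{lemma}\label{lem:climb}
There is $C_2\ge1$ such that the following holds for every integer $\nu\ge C_2K^4$. Every climb of height $A\ge\nu^{2d+3}\kappa^2$ and slope $\lambda$ contains a climb $J$ of height $a\ge\nu^{-2d-3}A$ and slope at least $\lambda$, for which there is a vector field $\zeta$ on $M$ with
\[
 \Lip(\zeta)\le\frac1{\nu a},\qquad\text{and}\qquad |\zeta\cdot\nabla V-1|\le\frac14,\quad |\zeta|\le\frac{C_2K^3}{\nu\lambda}\quad\text{on }x(J).
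\]
\end{lemma}

\begin{proof}
We use the admissible fields of $P(x,y)=V(x)-\lambda y$ on $\Omega=M\times\R$, whose complexity is bounded independently of $\lambda$. Lift the path to $z_u=(x_u,V(x_u)/\lambda)$, and put
\[
 A_j=\nu^{-2j}A,\qquad \ell_j=2^{d+2}KA_j/\lambda .
\]
The constants $C$ below do not depend on $C_2$.

\emph{Step 1: a chord that is almost admissible.} Say that stage $j$ is reached if the given climb contains a climb $I_j$ of height $A_j$ and length at most $2^jA_j/\lambda^2$, such that some point $p\in z(I_j)$ has rank $j$ at scale $\nu\ell_j$. Stage $0$ is reached. Let $j\le d+1$ be the last stage reached, and let $T$ be the subspace at $p$. By \eqref{eq:holder}, $\diam z(I_j)\le\ell_j$.

Take $\nu^2$ consecutive climbs of height $A_{j+1}$ inside $I_j$. At least half of them have length at most $2\nu^{-2}|I_j|$. Let $E$ be the set of values of $z$ at the initial times of these. Stage $j+1$ is not reached, so no point of $E$ has rank $j+1$ at scale $\nu\ell_{j+1}=\ell_j/\nu$.

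Apply Proposition~\ref{prop:rank} with $r=\nu\ell_j$, $\ell=\ell_j$, $\eps=1/\nu$ and $b=\ell_j/\nu$. One of the resulting balls contains the projections of at least $\nu^2/(2C_0)$ points of $E$. The first and last of these give times $s<t$ in $I_j$ with
\[
 a:=V(x_t)-V(x_s)\ge\frac{A_j}{4C_0},\qquad \dist(z_{s,t},T)\le\frac{2C_0\ell_j}\nu .
\]
In particular, $a\ge\nu^{-2d-3}A\ge\kappa^2$ and $\ell_j\le CKa/\lambda$.

\emph{Step 2: the vector field.} Let $e$ be the projection of $z_{s,t}=(x_{s,t},a/\lambda)$ onto $T$. Let $\Xi$ be $\nu^{-1}$ times an admissible field with value $\nu e$ at $p$, and write
\[
 \Xi(x,V(x_s)/\lambda)=(\xi(x),\eta(x))\in T_xM\times\R .
\]
Then $\Lip(\xi)\le1/\nu$. For $u\in I_j$, the point $(x_u,V(x_s)/\lambda)$ is within $2\ell_j$ of $p$, and $|P|\le A_j$ there. On $x(I_j)$ we therefore have
\[
 |\xi-x_{s,t}|+|\eta-a/\lambda|\le\frac{CKa}{\nu\lambda},\qquad |\xi\cdot\nabla V-\lambda\eta|\le\frac{A_j}\nu .
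\]
Consequently, $|\xi\cdot\nabla V-a|\le CKa/\nu\le a/4$ on $x(I_j)$.

\emph{Step 3: the chord is traversed quickly.} Put $\delta=t-s$. By \eqref{eq:holder}, both $|x_{s,t}|$ and $|w_{s,t}|$ are at most $CK\sqrt{a\delta}$. Moreover,
\[
 -x_{s,t}\cdot(x_{s,t}-w_{s,t})\le\tfrac14|w_{s,t}|^2\le\tfrac14a\delta .
\]
Thus \eqref{eq:virial} on $[s,t]$ gives
\[
 \frac34a\delta\le\frac14a\delta+\frac{CK^2a}{\nu\lambda}\sqrt{a\delta}+\frac{CLK^2}\nu a\delta .
\]
For large $C_2$ the last term is at most $a\delta/4$, and so $\sqrt{a\delta}\le CK^2a/(\nu\lambda)$. It follows that $\delta\le a/\lambda^2$, and that $|\xi|\le CK^3a/(\nu\lambda)$ on $x(I_j)$. Take $\zeta=\xi/a$, and let $J\subseteq[s,t]$ be a climb of height $a$.
\end{proof}

Iterating the lemma produces fields that are successively shorter. A linear relation among them gives a field that is too short to be compatible with \eqref{eq:virial}.

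\begin{proof}[Proof of Theorem~\ref{thm:ode}]
Let $\nu=\lceil C_3K^4\rceil$, where $C_3\ge C_2$ is large. Suppose that there is a climb $J_0$ of height at least $\nu^{(2d+3)(d+1)}\kappa^2$. Lemma~\ref{lem:climb} gives climbs $J_0\supseteq J_1\supseteq\dots\supseteq J_{d+1}$ and fields $\zeta_1,\dots,\zeta_{d+1}$. The heights $a_k\ge\kappa^2$ are non-increasing and the slopes $\lambda_k$ are non-decreasing.

Fix $p\in x(J_{d+1})$. There is a nontrivial relation $\sum_{k=1}^{d+1}c_k\zeta_k(p)=0$ in $\R^d$. Choose $i$ to maximise $10^{-i}|c_i|$, and normalise so that $c_i=1$. Then $|c_k|\le10^{k-i}$ for every $k$. Put $\zeta=\sum_{k\le i}c_k\zeta_k$. We have
\[
 \zeta\cdot\nabla V\ge\frac34-\frac54\cdot\frac19\ge\frac12\quad\text{on }x(J_i),\qquad \Lip(\zeta)\le\frac2{\nu a_i}.
\]
On the other hand, $\zeta(p)=-\sum_{k>i}c_k\zeta_k(p)$, and $\lambda_{k-1}\ge\lambda_i$ for $k>i$. Hence $|\zeta(p)|\le CK^3/(\nu\lambda_i)$. The same bound holds on all of $x(J_i)$, since this set has diameter at most $Ka_i/\lambda_i$. As $\sqrt{a_i|J_i|}=\lambda_i|J_i|$, inequality \eqref{eq:virial} now gives
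\[
 \frac{|J_i|}2\le\frac{CK^3}{\nu\lambda_i}\cdot2K\lambda_i|J_i|+\frac{10LK^2}\nu|J_i|\le\frac{CK^4}\nu|J_i| .
\]
This is false for large $C_3$, which proves \eqref{eq:noclimb}.

To prove \eqref{eq:speed}, let $H\ge\kappa^2$ be the right side of \eqref{eq:noclimb}, and let $O=\osc_IV(x)$. For $J=[s,t]$ put $G(J)=V(x_s)-V(x_t)$, which is additive in $J$. By \eqref{eq:noclimb}, the quantity $G(J)+2H$ dominates both $\osc_JV(x)$ and $\kappa^2$. So \eqref{eq:holder} gives $|x_J|^2\le K^2|J|(G(J)+2H)$. Summing over dyadic subintervals, we get
\[
 Q_k(J)\le\big(2^{-k}K^2O+2K^2H+\kappa^2\big)|J| .
\]
Use this for $k\le L$ and use \eqref{eq:tail} for $k>L$. With $\Theta=\lceil2\log_2K\rceil\le C\log L$, we obtain
\[
 \sum_{k>\Theta}Q_k(J)\le(O+4LK^2H)|J| .
\]
Lemma~\ref{lem:band} with $A=O+4LK^2H$ gives \eqref{eq:speed}, after enlarging $C$ and $N$.
\end{proof}

\section{Non-explosion of RDEs and applications to SDEs}\label{sec:rde}

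In Sections~\ref{sec:reduce}--\ref{sec:sde}, Assumption~\ref{as} is in force, and constants may depend on $M$ and $V$.

\subsection{Reduction to Lipschitz forcing}\label{sec:reduce}

For a number $m$ to be fixed in the next lemma, put
\[
 \kappa(R,I)=1+\inf_{2/5\le\alpha<1/2}R^{m(1/2-\alpha)}\|\bX\|_{\alpha;I}.
\]
This is non-decreasing in $R$ and in $I$. If $\bX\in\mathcal C^{1/2-}$ and $I$ is a fixed compact interval, then $\kappa(R,I)=R^{o(1)}$ as $R\to\infty$.

\begin{lemma}\label{lem:smooth}
There are $m$ and $C$ such that the following holds for large $R$. Let $x:I\to\cK_R$ solve \eqref{eq:rde}, and suppose that $|I|\le R$ and $\kappa:=\kappa(R,I)\le R$.
\begin{enumerate}
\item[(a)] If $|I|\le R^{-m}$, then $x$ and $V(x)$ vary by at most $1/R$ on $I$.
\item[(b)] If $|I|\ge R^{-m}$, there is a solution $(\tilde x,w)$ of \eqref{eq:ode} on $I$ such that $\tilde x=x$ at both endpoints of $I$, and
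\[
 |\tilde x-x|+|V(\tilde x)-V(x)|\le1/R,\qquad \|w\|_I\le C\kappa,\qquad |\dot{\tilde x}|,|\dot w|\le R^m .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Below, $p$ denotes exponents that do not depend on $m$. Let $\pi$ be the nearest point projection onto $M$. Since $\cK_R$ is compact, $\pi$ is defined and $C^3$ near $\cK_R$. The width of this neighbourhood and the bounds on the derivatives depend semialgebraically on $R$. Hence $\pi$, $V\circ\pi$, $\nabla V\circ\pi$ and $\Pi\circ\pi$ have $C^3$ norms at most $R^p$ on the $R^{-p}$-neighbourhood of $\cK_R$.

On an interval of length $\tau\le R^{-m}$, the $\frac25$-H\"older norm of $\bX$ is at most $\kappa\le R$. For large $m$, the standard local estimate shows that a solution started in $\cK_R$ moves by at most $R^p\tau^{2/5}$ on such an interval. This proves (a).

For (b), divide $I$ into equal intervals of length $\tau\in[R^{-m}/2,R^{-m}]$. Whenever $v-u\ge\tau$ we have $|X_{u,v}|+|\mathbb X_{u,v}|^{1/2}\le2\kappa|v-u|^{1/2}$. By Chow's theorem and the equivalence of homogeneous norms \cite[Chapter 7]{FV10}, there is a path $g$ with $|\dot g|\le C\kappa\tau^{-1/2}$ whose step-two signature over each interval $[s,t]$ of the partition is $\bX_{s,t}$. It follows that $\|g\|_I\le C\kappa$.

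On $[s,t]$, let $z$ solve $\dot z=-\nabla V(z)+\Pi(z)\dot g$ with $z_s=x_s$. By Davie's estimate (\cite{Dav07}, \cite[Chapter 10]{FV10}), both $x_{s,t}$ and $z_{s,t}$ differ from
\[
 -\nabla V(x_s)\tau+\Pi(x_s)X_{s,t}+(D\Pi\,\Pi)(x_s)\mathbb X_{s,t}
\]
by at most $R^p\tau^{6/5}$. Thus $\Delta=x_t-z_t$ satisfies $|\Delta|\le R^p\tau^{6/5}$. Define
\[
 \tilde x_u=\pi\big(z_u+(u-s)\Delta/\tau\big),\qquad f=\dot{\tilde x}+\nabla V(\tilde x)-\Pi(\tilde x)\dot g .
\]
Then $\tilde x=x$ at the partition points, and $f$ is tangent to $M$ at $\tilde x$. Since $D\pi(z)\dot z=\dot z$,
\[
 |f|\le R^p|\Delta|\big(\tau^{-1}+1+|\dot g|\big)\le R^p\tau^{1/5}.
\]
For large $m$ this is at most $1/R$, and $\tilde x$ and $w=g+\int f$ have all the stated properties.
\end{proof}

In case (b), Section~\ref{sec:ode} applies to $\tilde x$ with $L=O(\log R)$. Under the hypotheses of the lemma, we therefore have
\begin{equation}\label{eq:roughclimb}
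 V(x_t)-V(x_s)\le C(\log R)^N\kappa(R,I)^2\qquad\text{for }s<t\text{ in }I.
\end{equation}
This proves Theorem~\ref{thm:B}(a).

\subsection{Non-explosion}

\begin{proposition}\label{prop:global}
If $V\ge-C(1+|x|^2)$ and $\bX\in\mathcal C^{1/2-}$, then every solution of \eqref{eq:rde} is global.
\end{proposition}

\begin{proof}
Suppose that a solution explodes before time $T$. For large $R$, let $t_R<T$ be the first time at which $|x_t|=R$ or $V(x_t)=R^2$. By Theorem~\ref{thm:B}(a), $V(x_{t_R})\le V(x_0)+R<R^2$, so $|x_{t_R}|=R$.

On $I=[t_R,t_{2R}]$ the solution lies in $\cK_{2R}$ and moves a distance at least $R$. The lower bound on $V$ gives $\osc_IV(x)\le CR^2$. Lemma~\ref{lem:smooth} and \eqref{eq:speed} now yield
\[
 R^2\le C(\log\log R)^{2d+2}R^2\,(t_{2R}-t_R).
\]
Taking $R=2^n$, we obtain $T\ge c\sum_{n\ge n_0}(\log n)^{-2d-2}=\infty$, a contradiction.
\end{proof}

\subsection{Descent and explosion}

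\begin{lemma}\label{lem:descent}
Let $l$ be as in Lemma~\ref{lem:transversal}. There are $\eps,h_1>0$ with the following property. For $h\ge h_1$, put
\[
 a=h^{1/4},\qquad R=h^{3+3/l},\qquad I=[s,\,s+ah^{2/l-2}],
\]
and suppose that $\kappa(R,I)\le h^\eps$. If $x$ solves \eqref{eq:rde} with $|V(x_s)|=h$ and $|x_s|\le h^{1/l}$, then it exists up to a time $t\in I$ at which
\[
 V(x_t)=V(x_s)-a,\qquad |x_{s,t}|\le ah^{1/l-1-\eps}.
\]
\end{lemma}

\begin{proof}
Let $c$ and $\zeta$ be given by Lemma~\ref{lem:transversal} at $q=x_s$. Put $\beta=h^{1/l-1-c}$ and $\eps=\min\{c/2,1/20\}$. Let $t$ be the first time in $I$ at which $|V(x_t)-V(x_s)|=a$ or $|x_{s,t}|=h^{1/l}$. If there is no such time, let $t$ be the right endpoint of $I$. Up to time $t$ the solution stays in $\cK_R$. By \eqref{eq:roughclimb}, $V(x_t)<V(x_s)+a$. By Lemma~\ref{lem:smooth}(a), $\delta=t-s\ge R^{-m}$.

Let $\tilde x$ be the path of Lemma~\ref{lem:smooth}(b) on $[s,t]$. Along it, $V$ oscillates by at most $3a$ and $\zeta\cdot\nabla V\ge\frac12$. The numbers $K$ and $L$ are bounded by powers of $\log h$. Inequality \eqref{eq:virial} with $A=3a$ gives
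\[
 \delta/2\le2K\beta\sqrt{3a\delta}+15LK^2ah^{-1/2}\delta .
\]
The last term is at most $\delta/4$, so $\delta\le CK^2a\beta^2<|I|$. By \eqref{eq:holder}, $|x_{s,t}|\le CK^2a\beta\le ah^{1/l-1-\eps}<h^{1/l}$. The only remaining possibility is $V(x_t)=V(x_s)-a$.
\end{proof}

\begin{proposition}\label{prop:explode}
Suppose that $V$ is not bounded below by $-C(1+|x|^2)$ for any $C$. Then there are points $q_k\in M$ such that, for every $\bX\in\mathcal C^{1/2-}$, the solution of \eqref{eq:rde} from $q_k$ explodes by time $1$ for all sufficiently large $k$.
\end{proposition}

\begin{proof}
The function $r\mapsto-\min\{V(x):x\in M,\ |x|\le r\}$ is finite and semialgebraic for large $r$, and it is not bounded above by a multiple of $r^2$. Hence it eventually exceeds $r^{l_0}$ for some $l_0>2$. Choose $l\in(2,l_0)$ as in Lemma~\ref{lem:transversal}, and let $q_k$ be a minimiser for $r=k$. Then $-V(q_k)\to\infty$ and $|q_k|\le|V(q_k)|^{1/l}$.

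Given $\bX$, we have $\kappa(h^{3+3/l},[0,2])\le h^\eps$ for all large $h$. Start from $q_k$ with $k$ large, and apply Lemma~\ref{lem:descent} repeatedly. The successive values of $-V$ satisfy $H_{n+1}=H_n+H_n^{1/4}$. The condition on $|x_s|$ is preserved, because
\[
 H_n^{1/l}+H_n^{1/4}H_n^{1/l-1-\eps}\le H_{n+1}^{1/l}.
\]
The total time is at most
\[
 \sum_n(H_{n+1}-H_n)H_n^{2/l-2}\le CH_0^{2/l-1}\le1 .
\]
So $V$ is unbounded along the solution by time $1$.
\end{proof}

Propositions~\ref{prop:global} and~\ref{prop:explode} prove Theorem~\ref{thm:B}(b).

\subsection{Strong completeness and attractors}\label{sec:sde}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:B}(b) with $\bX=0$ shows that (i) and (ii) are equivalent. If (i) holds, then for almost every $\omega$ all solutions driven by $\bW(\omega)$ are global. They form a continuous version of the solutions of \eqref{eq:sde}, so (iv) holds. Clearly (iv) implies (iii). If (i) fails, Proposition~\ref{prop:explode} shows that the probability of explosion from $q_k$ tends to $1$, so (iii) fails.
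\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\bW$ be the two-sided Brownian rough path. As $V$ is bounded below, the solutions form a global continuous flow $\phi_{s,t}$. This flow is a random dynamical system, by uniqueness and the cocycle property of $\bW$ \cite{BRS17}.

By scaling, $\|\bW\|_{\alpha;[-T,T]}$ has the law of $T^{1/2-\alpha}\|\bW\|_{\alpha;[-1,1]}$, and the latter has moments of all orders. The Borel--Cantelli lemma along $T=2^n$ then gives $\kappa(T,[-T,T])=T^{o(1)}$ almost surely.

The sublevel sets of $V$ are compact and semialgebraic, so their size grows at most polynomially. We can thus choose $l<1$ as in Lemma~\ref{lem:transversal} such that $|x|\le h^{1/l}$ on $\{V\le h\}$ for all large $h$. Put $g(T)=T^{l/6}$. We claim that, for a finite random variable $T_0$,
\begin{equation}\label{eq:halve}
 \phi_{-T,-T/2}\big(\{V\le g(T)\}\big)\subseteq\{V\le g(T/2)\}\qquad\text{for }T\ge T_0 .
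\end{equation}

Write $g=g(T)$. For $h\in[g/4,g]$ we have $h^{3+3/l}\le T$, so for large $T$ Lemma~\ref{lem:descent} applies on subintervals of $[-T,0]$. Each application lowers $V$ by at least $1$ and takes time at most $g^{2/l}$. The solution therefore enters $\{V\le g/4\}$ within time $g^{3/l}=\sqrt T$. Afterwards, \eqref{eq:roughclimb} with $R=T$ shows that $V$ rises by at most $T^{o(1)}$ while the solution is in $\{V\le g\}\subseteq\cK_T$. So $V$ stays below $g/2\le g(T/2)$, which proves \eqref{eq:halve}.

Every compact set lies in $\{V\le g(T)\}$ for large $T$. Iterating \eqref{eq:halve}, we see that it is absorbed by the compact random set
\[
 \{\phi_{-S,0}(x):\ T_0/2\le S\le T_0,\ V(x)\le g(T_0)\}.
\]
Give $M$ the complete metric $|x-y|+|V(x)-V(y)|$, for which bounded sets are relatively compact. A continuous random dynamical system with a compact random set that absorbs all bounded sets has an attractor \cite{CF94}.
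\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{prop:rough}
Let $V$ be the polynomial \eqref{eq:example} with $k\ge4$. There is a path $X:\R_+\to\R^2$, H\"older continuous with exponent $k/(2k+4)$, such that $\mathrm dz_t=-\nabla V(z_t)\dd t+\mathrm dX_t$ has an exploding solution.
\end{proposition}

\begin{proof}
We prescribe the solution $z=(x,y)$ and read off the forcing. Put $b=(k-3)/2$, and let
\[
 \dot x=bx^3-2x,\quad x_0=3,\qquad \dot\theta=x^{2k+4},\quad\theta_0=0,\qquad y=x^{-k}\sin\theta .
\]
Then $x$ increases to $\infty$ in finite time. Along this path,
\[
 \partial_xV=-bx^3+2x+x^3F_1(\theta),\qquad \partial_yV=2y+x^{k+4}F_2(\theta),
\]
where $F_1=b+4\cos^4\theta-4k\sin^2\theta\cos^2\theta$ and $F_2=-4\sin\theta\cos^2\theta$ have mean zero. So $z$ solves the equation with
\[
 X^1=\int x^3F_1(\theta)\dd t,\qquad X^2=y+\int\big(2y+x^{k+4}F_2(\theta)\big)\dd t .
\]
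Integrate by parts, using $\dot\theta=x^{2k+4}$ and $|\dot x|\le bx^3$. Each component of $X$ becomes a Lipschitz function plus terms $f=x^{-q}G(\theta)$, with $q\ge k$ and $G$ smooth and periodic. These satisfy $|f|\le Cx^{-k}$ and $|\dot f|\le Cx^{k+4}$.

Given $s<t$, put $r=(t-s)^{-1/(2k+4)}$. Use the bound on $\dot f$ on the part of $[s,t]$ where $x\le r$, and the bound on $f$ on the rest. This gives $|f_{s,t}|\le Cr^{-k}=C(t-s)^{k/(2k+4)}$. Finally, extend $X$ by a constant after the explosion time.
\end{proof}

The next example uses Elworthy's observation \cite{Elw82} that strong completeness fails when the time-reversed equation comes down from infinity.

\begin{proposition}\label{prop:smooth}
There is $V\in C^\infty(\R^6)$ with $V(z)\ge|z|^2-C$ such that $\mathrm dz_t=-\nabla V(z_t)\dd t+\mathrm dW_t$ is complete but not strongly complete.
\end{proposition}

\begin{proof}
Write $z=(x,y)\in\R\times\R^5$ and $Z=e^{x^4}|y|^2$. On the tube $\mathcal T=\{x\ge1,\ Z\le x^4\}$, set
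\[
 V=x^2+x^4-Z .
\]
Since $V\ge x^2$ and $|y|\le1$ on $\mathcal T$, a cutoff extends $V$ smoothly to $\R^6$ with $V\ge|z|^2-C$. The diffusion is symmetric with respect to the finite measure $e^{-2V}\mathrm dz$. It is therefore recurrent, and in particular complete \cite[Chapter 11]{Gri09}.

Let $\mathcal L=\frac12\Delta+\nabla V\cdot\nabla$ be the generator of the equation with reversed drift. On $\mathcal T$ we have $\partial_xV=2x+4x^3(1-Z)$ and $\mathcal L|y|^2=5-4Z$. Hence, uniformly on $\mathcal T$ as $x\to\infty$,
\begin{gather*}
 \mathcal L(x-x^3|y|^2)=-x^3+2x+o(1),\qquad \mathcal L(-x^{-1}-x|y|^2)=-x+o(1),\\
 \mathcal Le^{Z-x^4}=e^Z(5-2Z+o(1))\le15 .
\end{gather*}
Fix $x_1$ large. Start the $\mathcal L$-diffusion from $(k,0)$ with $k>x_1$, and let $\tau$ be the first time at which $x=x_1$ or $Z=x^4$. The first identity rules out explosion before $\tau$. On $\mathcal T\cap\{x\ge x_1\}$, the function
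\[
 \Phi=x_1^{-1}-x^{-1}-x|y|^2+e^{Z-x^4}
\]
satisfies $\mathcal L\Phi\le-1$ and $\Phi\ge e^{Z-x^4}-x_1^{-1}$. Also $\Phi(k,0)\le x_1^{-1}$. By It\^o's formula,
\[
 \mathbb E\tau+\mathbb P(Z=x^4\text{ at time }\tau)\le2/x_1 .
\]
So with probability at least $\frac12$, the diffusion reaches the compact set $S=\mathcal T\cap\{x=x_1\}$ by time $1$.

Drive this diffusion by $W_{1-t}-W_1$ and reverse time. With probability at least $\frac12$, the original equation has a solution that starts in $S$ at some time $s\in[0,1]$ and arrives at $(k,0)$ at time $1$. By Fatou's lemma, this happens for infinitely many $k$ with probability at least $\frac12$.

Suppose that the equation were strongly complete. Then almost surely the solutions from all rational initial times, and hence from all initial times, would be global. The set $\{\phi_{s,1}(p):s\in[0,1],\ p\in S\}$ would be compact, a contradiction.
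\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:markov} and~\ref{lem:sector}}\label{sec:app}

Both proofs use the following observation. Suppose that $g\ne0$ and $\sum_{k=0}^na_kg^k=0$, where the $a_k$ are not all zero. Then the largest term is at most $n$ times another term. Consequently,
\begin{equation}\label{eq:dominate}
 \Big|\log|g|-\frac{\log|a_i|-\log|a_k|}{k-i}\Big|\le\log n\qquad\text{for some }i\ne k\text{ with }a_ia_k\neq0 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:markov}]
Suppose that the conclusion fails with the constant $C^*>0$. The sets on which $g_i$ is not differentiable or $|g_i'|>C^*|g_i|/|J|$ then cover $J$. Their complexity is bounded independently of $C^*$. Hence there is an interval of length $c|J|$ on which one function $g=g_i$ is $C^1$ and satisfies $|g'|>C^*|g|/|J|$. As $g$ is strictly monotone there, we may halve the interval and assume that $g$ has no zero.

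Let $\sum a_k(t)g(t)^k=0$ be a nontrivial polynomial equation of bounded degree. The nonzero $a_k$ have boundedly many complex roots. So there is a subinterval $J'$ of length $c'|J|$ whose distance from all these roots is at least $|J'|$. On $J'$, each $\log|a_k|$ varies by a bounded amount. By \eqref{eq:dominate}, the range of $\log|g|$ on $J'$ is covered by boundedly many intervals of bounded length. But this range is an interval of length at least $c'C^*$. Thus $C^*$ is bounded in terms of $D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sector}]
A nonzero polynomial in $(\rho,h)$ is comparable, in absolute value, to one of its monomials on a suitable smaller sector. To see this, shrink the sector around an exponent $l$ for which the numbers $i+kl$ attached to its monomials $\rho^ih^k$ are distinct. Sectors are connected, so we may assume that $g$ is $C^1$ and either vanishes identically or has no zero.

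In the second case, \eqref{eq:dominate} shows that at each point $|g|$ is comparable to one of finitely many monomials with rational exponents. After shrinking the sector again, the ratio of any two distinct such monomials tends to $0$ or $\infty$. By connectedness, $|g|$ is then comparable to a single one. Thus every semialgebraic function is, on some smaller sector, either zero or of constant sign and comparable to a monomial $\rho^\alpha h^\beta$.

Apply this to $G=h\,\partial_hg/g$. For each exponent $l$ of the sector, $\int_{\rho^l}^{2\rho^l}G\dd h/h$ is bounded as $\rho\to\infty$, because $|g|$ is comparable to a monomial. Unless $G\equiv0$, it follows that $\alpha+\beta l\le0$ for all these $l$. Hence $G$ is bounded.

If $|g|\le\rho$, apply it also to $G=h\,\partial_hg/\rho$. The integral of $G\dd h/h$ over any interval in the sector has absolute value at most $2$. Unless $G\equiv0$, this forces $\alpha+\beta l\le0$ for all exponents $l$ of the sector, and $(\alpha,\beta)\ne(0,0)$. Therefore $\alpha+\beta l\le-c<0$ on a smaller range of exponents, and there $|G|\le C\rho^{-c}$.
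\end{proof}

\end{document}
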